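\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}

\title{Optimal regularity of the free boundaries arising from multi-state switching problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the free boundaries of the parabolic variational inequality system of optimal switching. The numbers of modes and of space variables are arbitrary, and each mode may have its own operator. We treat the points where several switching boundaries meet, so that the system does not reduce to a classical obstacle problem. Under the usual nondegeneracy condition we prove Caffarelli's alternative: where the optimal destination is unique, the switching region either has density zero or is a Lipschitz subgraph. In the second case, if the route to the destination is also unique, the boundary is Lipschitz in time and $C^{1,\log}$ in space. Examples show that these conclusions are sharp. For a trading model with any number of positions and signals, we obtain this regularity at every point of every switching boundary.

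\bigskip
\noindent{\bf Keywords.} optimal switching; interconnected obstacles; interacting free boundaries; optimal regularity; transaction costs

\bigskip
\noindent{\bf Mathematics Subject Classification.} 35R35; 35K87; 35B65; 93E20.
\end{abstract}

\section{Introduction}

This paper is about the shape of the regions in which it is optimal to switch from one of finitely many modes to another. The modes may be the positions of a trader or the operating states of a plant. The Appendix describes the underlying control problem.

The value functions $v_i(x,t)$, indexed by a finite set $I$, solve the variational inequality (VI) system
\begin{equation}\label{VI}
\min\Big\{\p_tv_i-\LL_iv_i-f_i,\ \min_{j\ne i}\,(v_i-v_j+K_{ij})\Big\}=0
\end{equation}
in an open set $\Omega\subset\R^n\times\R$, where
\[
\LL_i=a_i:D^2+b_i\cdot\nabla+\beta_i .
\]
The coefficients, the rewards $f_i$ and the costs $K_{ij}$ are smooth functions of $z=(x,t)$, and the matrices $a_i$ are positive definite. We assume that $K_{ii}=0$, that $K_{ij}+K_{ji}>0$ for $i\neq j$, and that
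\begin{equation}\label{triangle}
\text{each } K_{ij}+K_{jl}-K_{il}\text{ is either positive everywhere or zero everywhere.}
\end{equation}
Any constant costs for which all loops have positive cost take this form after passing to cheapest paths. A solution means a continuous viscosity solution. Our general results are local, so no boundary data are needed, and stationary problems are included.

The switching and continuation regions are
\[
\cS_{ij}=\{v_i=v_j-K_{ij}\},\qquad \cC_i=\Omega\setminus\bigcup_{j\ne i}\cS_{ij}.
\]
Fix a point $z_0$ and write $q\preceq p$ if $z_0\in\cS_{pq}$. By our assumptions on the costs, this is a partial order. For a mode $i$, let $P=\{p: p\preceq i\}$. The minimal elements of $P$ are the \emph{destinations} of $i$ at $z_0$: the modes in which one stays after switching optimally. We say that the \emph{route is unique} if $P$ is totally ordered.

The value functions are well understood. See Evans and Friedman \cite{EF}, Lenhart and Belbas \cite{LB}, Arnarson, Djehiche, Poghosyan and Shahgholian \cite{ADPS}, and \cite{Al1,DHP,HM}. The free boundaries have been studied by reduction to a scalar problem with smooth obstacles, to which the theory of Caffarelli \cite{Ca1,CPS} applies. With two modes and one operator, the difference of the value functions solves a double obstacle problem, as in Dai, Zhang and Zhu \cite{DZZ}. Ordered models with concave rewards split into such two-mode problems \cite{GT,JKPR}.

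Guan, Peng and Xu \cite{GPX} took up the free boundaries of a system coupled through its obstacles. Their trading model, which is our starting point, has three positions and one space variable, and its boundaries do not meet. Ha and Jeon \cite{HJ} allow any number of modes, again with one space variable. They prove smoothness at regular points where a single smooth obstacle is active, and they show by an example that additive costs can produce a corner.

When $P$ has more than two elements, the obstacle for $v_i$ may have free boundaries of its own through $z_0$. Its second derivatives then jump across unknown hypersurfaces, and the scalar theory does not apply. We know of no earlier regularity theorem for switching boundaries at such points.

The closest results concern other, elliptic, problems. Lee, Park and Shahgholian \cite{LPS} prove $C^1$ regularity for a double obstacle problem with touching obstacles. Savin and Yu prove optimal $C^{1,\log}$ regularity at regular intersections of three elastic membranes \cite{SY1}, and of any number of membranes in the plane \cite{SY2}. They use the variational structure of that problem and a Weiss monotonicity formula. Neither is at hand for \eqref{VI}.

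In this paper we prove three main results.
\begin{itemize}
\item At a nondegenerate point with a unique destination, the region of switching to that destination has density zero or is a Lipschitz subgraph (Theorem~\ref{thm:lip}).
\item In the second case, if the route is unique, the nondegenerate boundaries along it are mutually tangent in space, Lipschitz in $t$ and $C^{1,\log}$ in $x$ (Theorem~\ref{thm:log}).
\item In a trading model with many positions and signals, and with no concavity assumption, all these hypotheses hold at every free boundary point (Theorem~\ref{thm:trade}).
\end{itemize}
For general systems we do not describe the points of density zero or the points with several destinations.

Convexity of blow-ups and the auxiliary function $\p_eu-\delta u$ are classical tools for the obstacle problem \cite{Ca1,CPS,PSU}, and the enlargement of cones of monotonicity goes back to \cite{Ca2}. That a logarithm arises from an angle which decreases by its own square was found in \cite{SY1}. Here we obtain such a decrease from the maximum principle, without linearizing. A second induction, over the scales at which the boundaries separate, handles any number of modes.

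Section 2 proves the alternative, and Section 3 the logarithmic modulus. Section 4 shows that both are sharp. Section 5 treats the trading model.

\section{Lipschitz regularity by blow-up method}

Put $\A_p=\LL_p-\p_t$, and
\[
Q_r(z)=B_r(x)\times(t-r^2,t+r^2),\qquad Q_r^-(z)=B_r(x)\times(t-r^2,t].
\]
We identify $e\in\R^n$ with $(e,0)\in\R^{n+1}$. From the linear theory \cite{Li,Wa} we use the Schauder and $W^{2,1}_s$ estimates, the maximum principles, Hopf's lemma and the Harnack inequalities. The weak Harnack inequality is used in the following form. If $h\ge0$ and $\A_ph\le\ep$ in a fixed cylinder, and $h\geq\kappa$ on a fixed proportion of a subcylinder, then $h\ge c\kappa-C\ep$ on any fixed compact subset lying at later times. Recall also that the derivatives of two $W^{2,1}_s$ functions agree a.e.\ where the functions agree.

The first lemma is essentially known \cite{EF,LB}. We prove the local form that we need.

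\begin{lemma}\label{lem:C11}
The derivatives $D^2v_p$ and $\p_tv_p$ are locally bounded for every $p$.
\end{lemma}
\begin{proof}
Fix $z_0$ and use induction along $\preceq$. Near $z_0$, the function $v_p$ can only touch the obstacles $\psi_q=v_q-K_{pq}$ with $q\prec p$, which belong to $W^{2,1}_\infty$. A test function touching $v_p$ from above on $\cS_{pq}$ also touches $\psi_q$. Hence $|\A_pv_p|\le C$ in the viscosity sense, and $v_p\in W^{2,1}_s$ for all $s<\infty$.

Let $w=v_p-\psi_q\ge0$. We claim that $\sup_{Q_r(z)}w\le Cr^2$ whenever $w(z)=0$. If not, choose such a $z$ and $r\ge1/m$ nearly maximizing $r^{-2}\sup_{Q_r(z)}w$, dilate $Q_r(z)$ to $Q_1$, and divide by the supremum. As $m\to\infty$ we get a nonnegative entire solution of a homogeneous parabolic equation with constant coefficients and no lower order terms. It grows at most quadratically, and it vanishes at $0$ but not identically. By Liouville's theorem it is a polynomial of parabolic degree at most two. Nonnegativity forces it to be independent of $t$, and then constant, which is a contradiction.

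If $z\in\cC_p$ is near $\p\cC_p$, let $Q_r(z)$ be the largest cylinder inside $\cC_p$. By the claim, $v_p$ differs there by $O(r^2)$ from an affine function of $x$. The Schauder estimate now bounds $D^2v_p(z)$ and $\p_tv_p(z)$. Off $\cC_p$, these derivatives agree a.e.\ with those of some $\psi_q$.
\end{proof}

Suppose now that $i$ has a unique destination at $z_0$, and label it $0$. Then $v_0$ is smooth near $z_0$. For $p\in P$ set
\[
u_p=v_p-v_0+K_{p0},\qquad g_p=(\p_t-\LL_p)(v_0-K_{p0})-f_p .
\]
If $q\prec p$, then $K_{p0}=K_{pq}+K_{q0}$ at $z_0$, and hence everywhere by \eqref{triangle}. So $\cS_{pq}=\{u_p=u_q\}$, all $u_p$ vanish at $z_0$, and near $z_0$
\begin{equation}\label{red}
u_0=0,\qquad \min\{g_p-\A_pu_p,\ u_p-\phi_p\}=0,\qquad \phi_p=\max_{q\prec p}u_q\quad(p\neq0).
\end{equation}
Conversely, a solution of \eqref{red} vanishing at $z_0$ solves \eqref{VI} nearby, with $f_p=-g_p$, $f_0=0$, $K_{pq}=0$ for $q\preceq p$, and $K_{pq}=1$ otherwise.

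The function $g_p$ is the rate of loss from delaying the switch from $p$ to $0$. As in the scalar theory, we impose the nondegeneracy condition
\begin{equation}\label{ND}
g_p(z_0)>0\qquad\text{for } p\in P\setminus\{0\}.
\end{equation}

We call $a_p,b_p,\beta_p,g_p$ the \emph{data}. The \emph{rescaling} of $u$ at $\bar z$ by $r$ is $r^{-2}u(\bar x+rx,\bar t+r^2t)$. It solves \eqref{red} with data $a_p,rb_p,r^2\beta_p,g_p$ evaluated at the original point. A solution in $Q_1$ is \emph{normalized} if $a_p\ge\lambda\,{\rm Id}$ and $g_p\ge\lambda+|\beta_pu_p|$ for $p\neq0$, and if the $W^{2,1}_\infty$ norm of $u$ and the $C^3$ norms of the data are at most $N$. Under \eqref{ND}, all small rescalings at $z_0$ are normalized with the same $\lambda,N>0$. Constants $c,C$ may depend on $\lambda$, $N$, $n$ and $P$.

\begin{lemma}\label{lem:nd}
If $u$ is normalized, $u_p(\bar z)>0$ and $Q_r(\bar z)\Subset Q_1$, then $\sup_{Q_r^-(\bar z)}u_p\ge u_p(\bar z)+cr^2$.
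\end{lemma}
\begin{proof}
Let $\Pi=|x-\bar x|^2+\bar t-t$. Maximize $u_q-c\Pi$ over $q\preceq p$ and the closure of $Q_r^-(\bar z)$. The maximum is at least $u_p(\bar z)>0$. At a maximum point choose $q$ minimal; then $q\neq0$ and $u_q>\phi_q$ there. Since $(\A_q-\beta_q)(u_q-c\Pi)>0$ nearby, the point lies on the parabolic boundary, where $\Pi\ge r^2$. Finally, $u_p\ge u_q$.
\end{proof}

For $\xi\in\R^{n+1}$ and $\sigma>0$ put
\[
E_p(\xi)=\p_\xi g_p-(\p_\xi\A_p)u_p,\qquad D^\sigma_\xi u=\frac{u(\cdot+\sigma\xi)-u}{\sigma},
\]
where $\p_\xi\A_p$ is obtained by differentiating the coefficients. From \eqref{red} we get, for $q\prec p$,
\begin{equation}\label{dq}
\begin{aligned}
D^\sigma_\xi u_p&\ge D^\sigma_\xi u_q&&\text{on }\{u_p=u_q\},\\
\A_pD^\sigma_\xi u_p&\le E_p(\xi)(\cdot+\sigma\xi)+O(\sigma)&&\text{in }\{u_p>\phi_p\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:mono}
There is $C_1$ with the following property. Let $u$ be normalized, $\xi\in\R^{n+1}$, $\delta\ge0$ and $\mu>0$. Suppose that, for all $p\ne0$,
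\[
\p_\xi u_p-\delta u_p\ge-\mu,\qquad E_p(\xi)\le\delta g_p-C_1\mu\qquad\text{a.e. in }Q_1.
\]
Then $\p_\xi u_p\ge\delta u_p$ a.e.\ in $Q_{1/2}$ for all $p$. The lower bound on $g_p$ in the normalization is not needed here.
\end{lemma}
\begin{proof}
For small $\sigma$, we have $h_p=D^\sigma_\xi u_p-\delta u_p\ge-2\mu$ in $Q_{7/8}$. Suppose that $h_p(\bar z)<0$ for some $\bar z\in Q_{1/2}$. With $\Pi$ as above, minimize $h_q+32\mu\Pi$ over $q\in P$ and the closure of $Q^-_{1/4}(\bar z)$. The minimum is negative, so it is not attained on the parabolic boundary. At a minimum point choose $q$ minimal. Then $q\ne0$, and $u_q>\phi_q$ there by \eqref{dq}. Near this point,
\[
(\A_q-\beta_q)(h_q+32\mu\Pi)\le-C_1\mu+C\mu+O(\sigma)<0
\]
if $C_1$ is large. This contradicts the maximum principle. Now let $\sigma\to0$.
\end{proof}

A \emph{blow-up} is a limit of rescalings at $z_0$ along a sequence $r\to0$. By Lemma~\ref{lem:C11}, blow-ups exist and the spatial gradients converge locally uniformly. A blow-up $U$ solves \eqref{red} in $\R^{n+1}$ with constant data and $b_p=\beta_p=0$. Its derivatives $D^2U$ and $\p_tU$ are bounded.

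\begin{lemma}\label{lem:convex}
Each component of a blow-up is convex in $x$ and nonincreasing in $t$.
\end{lemma}
\begin{proof}
By induction, we may assume that $\Phi=\max_{q\prec p}U_q$ has both properties. Let $\mathcal D$ stand for $\p_{ee}$ or $-\p_t$, and suppose that $\operatorname{ess\,inf}\mathcal DU_p=-\mu<0$. Since $\mathcal DU_p\ge0$ a.e.\ on $\{U_p=\Phi\}$, there are points $z_m\in\{U_p>\Phi\}$ with $\mathcal DU_p(z_m)\to-\mu$.

Let $Q_{r_m}(z_m)$ be the largest cylinder in $\{U_p>\Phi\}$. Rescale $U_p$ and $\Phi$ at $z_m$ by $r_m$, and subtract from both the affine function of $x$ tangent to the former at $0$. The rescaled obstacles are convex in $x$ and uniformly Lipschitz in $t$, and they touch the rescaled solutions in $\overline Q_1$. So along a subsequence we obtain limits $V\ge\Psi$, with $\Psi$ convex in $x$ and nonincreasing in $t$. We have $\A_pV\le g_p$, with equality in $G=Q_1\cup\{V>\Psi\}$. Also $\mathcal DV\ge-\mu$, with equality at $0$. By the strong maximum principle, $\mathcal DV=-\mu$ along every path in $G$ that starts at $0$ and along which $t$ does not increase. Note that wherever $V=\Psi$, the vector $\nabla V$ is a subgradient of $\Psi$.

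Let $\mathcal D=\p_{ee}$, and consider the maximal interval around $0$ of the line $\R e\times\{0\}$ inside $G$. On it, $V-\Psi\ge0$ has second derivative at most $-\mu$, so the interval is bounded. At an endpoint, $V-\Psi$ vanishes with zero slope. This makes $V-\Psi$ negative inside the interval, a contradiction.

Let $\mathcal D=-\p_t$, and put $V_0=V(\cdot,0)$. For $x\in B_1$, let $\{x\}\times(T(x),0]$ be the maximal such segment in $G$. On it $V=V_0(x)+\mu t$ and $\nabla V=\nabla V_0(x)$. Since $\Psi(x,t)\ge\Psi(x,0)$ for $t\leq0$, the time $T(x)$ is finite, and $V=\Psi$ at $(x,T(x))$. If $T(y)\le T(x)$, then
\[
\mu T(y)+V_0(y)\ge\Psi(y,T(x))\ge\mu T(x)+V_0(x)+\nabla V_0(x)\cdot(y-x).
\]
Hence $\mu|T(x)-T(y)|\le C|x-y|^2$, and $T$ is constant. The function $V(x,t)-V(x,T)$ is nonnegative in $B_1\times(-\infty,T]$ and vanishes at $t=T$. Since $a_p:D^2V_0=g_p+\mu$, applying $\A_p$ to it gives at most $-\mu$. This contradicts the maximum principle.
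\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:lip}
Let $0$ be the only destination of $i$ at $z_0\in\p\cS_{i0}$, and assume \eqref{ND}. If
\begin{equation}\label{dens}
\limsup_{r\to0}\frac{|\cS_{i0}\cap Q_r^-(z_0)|}{|Q_r^-|}>0,
\end{equation}
then, after a rotation of $x=(x',x_n)$, we have $\cS_{i0}=\{x_n\le\ell(x',t)\}$ near $z_0$, with $\ell$ Lipschitz in $x'$ and $t$. Moreover, near $z_0$,
\begin{equation}\label{M}
|\nabla u_p|+|\p_tu_p|\le C_0\,\p_nu_p\qquad\text{for all }p\in P.
\end{equation}
\end{theorem}
\begin{proof}
It is enough to prove \eqref{M}. We do so by induction on the size of $P$, allowing $z_0$ to be any point of $\cS_{i0}$. If $q\prec i$, then $\cS_{q0}\supset\cS_{i0}$, so the induction hypothesis gives $|\p_tu_q|\le C|\nabla u_q|$ near $z_0$. Thus the time derivatives of the rescalings of $u_q$ tend to zero locally uniformly.

\emph{Step 1: a blow-up that vanishes on a cone.}
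By \eqref{dens}, there is a blow-up $U$ such that $U_i$ vanishes on a subset of $Q_1^-$ of positive measure. By Lemma~\ref{lem:convex}, $U_i=0$ on $B\times[-t_1,\infty)$ for some ball $B$ and some $t_1>0$. Also $U_i(\cdot,0)=0$ on the convex hull $H$ of $B\cup\{0\}$. The functions $U_q$ with $q\prec i$ do not depend on $t$, so they vanish on $H\times\R$.

Off the contact set $\{U_i=\max_{q\prec i}U_q\}$ we have $\p_tU_i=a_i:D^2U_i-g_i\ge-g_i$. On it, $\p_tU_i=0$ a.e. Hence $h=g_i+D^\sigma_{(0,1)}U_i$ takes values in $[0,g_i]$. By \eqref{dq}, it equals $g_i$ on the contact set and satisfies $\A_ih\le0$ elsewhere. So $h$ is a supersolution everywhere. As $h=g_i$ on $B\times\{-t_1\}$, we get $h\ge\kappa>0$ in a neighborhood of $0$, independently of $\sigma$. Therefore $a_i:D^2U_i\ge\kappa$ near $0$, off the contact set.

If $B_s(x)\subset H$ and $t$ are near $0$, and $U_i(x,t)>0$, the elliptic maximum principle gives $\sup_{B_s(x)}U_i(\cdot,t)\ge c\kappa s^2$. On the other hand, $U_i\le C|t|$ on $H\times\R$. So there are a unit vector $e$ and $\theta\in(0,1/2)$ such that $U_i=0$ in $Q_{\theta s}(-se)$ for all small $s$. Blowing up $U$ and using a diagonal argument, we find rescalings $u^m$ of $u$ that converge to a blow-up $V$ with
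\begin{equation}\label{cone}
V=0\quad\text{in }Q_{\theta s}(-se)\quad\text{for all }s>0.
\end{equation}

\emph{Step 2: the time derivative.}
The function $\mu(R)=\limsup_m\|\p_tu^m_i\|_{L^\infty(Q_R)}$ is bounded. Fix $R,\ep>0$, and let $h=D^\sigma_{(0,\pm1)}u_i^m$ with $m$ large and $\sigma$ small. In $Q_{3R/4}$ we have $h\ge-\mu(R)-\ep$. On the contact set we have $h\ge-\ep$, by \eqref{dq}. Hence
\[
\min\{h,-\ep\}+\mu(R)+\ep
\]
is a nonnegative supersolution, up to an error that tends to zero. By \eqref{cone} and Lemma~\ref{lem:nd}, $u_i^m=0$ in $Q_{\theta R/4}(-Re/2)$, so this supersolution equals $\mu(R)$ there. The weak Harnack inequality gives $\mu(\theta R/8)\le(1-c)\mu(R)$, with $c$ independent of $R$. Thus $\mu\equiv0$.

\emph{Step 3: monotonicity.}
Each $V_p$ is now a convex function of $x$ alone. By \eqref{cone}, it is nondecreasing in every direction $e'$ with $|e'-e|\le\theta$. So $\p_eV_p\ge\theta|\nabla V_p|$. Convexity also gives $V_p\le|\nabla V_p|$ in $B_1$. Hence, uniformly for $\xi\in\R^{n+1}$ with $|\xi-e|\le\theta/2$,
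\[
\p_\xi u^m_p-\tfrac\theta2u_p^m\ge-o(1),\qquad E_p(\xi)=o(1)\qquad\text{in }Q_1 .
\]
For large $m$, Lemma~\ref{lem:mono} gives $\p_\xi u^m_p\ge0$ in $Q_{1/2}$ for all these $\xi$. This is \eqref{M} with $e_n=e$.
\end{proof}

\section{Free boundaries along a unique route}

We call a set $\cS$ \emph{log-regular} at $z_0\in\p\cS$ if, after a rotation of $x$, it coincides near $z_0$ with $\{x_n\le\ell(x',t)\}$, where $\ell$ is Lipschitz in $y=(x',t)$ and
\[
|\nabla'\ell(y)-\nabla'\ell(\bar y)|\le\frac{C}{\big|\log|y-\bar y|\big|}.
\]
Here $\nabla'$ is the gradient in $x'$. For $n=1$, only the Lipschitz condition remains. Our second main result is the following.

\begin{theorem}\label{thm:log}
Under the hypotheses of Theorem~\ref{thm:lip}, including \eqref{dens}, suppose that the route is unique. Label it $0\prec1\prec\dots\prec k=i$.
\begin{enumerate}
\item[(i)] Every $\cS_{p0}$, $1\le p\le k$, whose boundary contains $z_0$ is log-regular at $z_0$. These sets have the same outer spatial normal $\nu$ there.
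\item[(ii)] Suppose also that the numbers
\[
\gamma_p=\frac{g_p(z_0)}{a_p(z_0)\nu\cdot\nu},\qquad 1\le p\le k,
\]
are distinct. Then every $\cS_{pq}$, $0\le q<p\le k$, whose boundary contains $z_0$ is log-regular at $z_0$, with normal $\nu$.
\end{enumerate}
\end{theorem}

Near $z_0$ we have $\p\cC_p=\p\cS_{p,p-1}$, so (ii) covers the continuation regions. Its hypothesis is nondegeneracy for the intermediate switches. With a common operator, it just says that $g_p(z_0)\ne g_q(z_0)$. Table~\ref{tab} summarizes the two theorems and the examples of Section 4.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}\hline
optimal moves at $z_0$ & switching region of positive density\\\hline
a single switch & as in the classical obstacle problem\\\hline
one route & Lipschitz in $t$, $C^{1,\log}$ in $x$; both sharp\\\hline
one destination, several routes & Lipschitz; corners occur\\\hline
several destinations & need not be a subgraph\\\hline
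\end{tabular}
\caption{Regularity at nondegenerate points.}\label{tab}
\end{table}

The rest of this section proves the theorem. Let $u$ be a normalized solution of \eqref{red} for the chain $0\prec\dots\prec k$, satisfying \eqref{M} in $Q_1$. Constants may now depend on $C_0$ and on the distance to $\p Q_1$. Put $d_p=\sqrt{u_p}$.

\begin{lemma}\label{lem:lin}
We have $cd_p\le\p_nu_p\le Cd_p$.
\end{lemma}
\begin{proof}
The upper bound holds because $u_p\ge0$ has bounded second derivatives. By \eqref{M}, $d_p$ is therefore Lipschitz. Lemma~\ref{lem:nd} and \eqref{M} give $u_p(z+se_n)\ge u_p(z)+cs^2$ for small $s>0$ whenever $u_p(z)>0$.

For the lower bound we use induction on $p$. Let $d=d_p(z)>0$ and $s=\ep d$, with $\ep$ so small that $d_p\ge d/2$ in $Q_{4s}(z)$. On the contact set in this cylinder, $\p_nu_p=\p_nu_{p-1}>c_1d$. (There is no contact if $p=1$.) So $h=\min\{\p_nu_p,c_1d\}\geq0$ satisfies $\A_ph\le C$ in the cylinder.

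By the growth estimate and the bound on $D^2u_p$, every time slice of $Q_{2s}(z)$ contains a ball of radius $cs$ on which $h\ge cs$. Here $c$ is independent of $\ep\le c_1$. The weak Harnack inequality gives $h(z)\ge cs-Cs^2$. It remains to fix $\ep$ small.
\end{proof}

Thus $d_p$ is Lipschitz, and $\p_nd_p\ge c$ where $u_p>0$. There we define the \emph{slope} $\rho_p=\nabla'u_p/\p_nu_p$, which satisfies $|\rho_p|\le C_0$. Let $\Sigma_k(z,r)$ be the set of all values of $\rho_1,\dots,\rho_k$ in $Q_r(z)$.

\begin{proposition}\label{prop:slope}
If $u_k(z)=0$, then $\operatorname{diam}\Sigma_k(z,r)\le C/|\log r|$ for $r\le c$.
\end{proposition}
\begin{proof}
We may assume that $n\geq2$. After moving $z$ and doubling $r$, we may also assume that $z\in\p\{u_k>0\}$. In Steps 1--3 we rescale at $z$ by a small $r$ and work in $Q_R$, where $R=5C_0+10$. There $E_p(e)=O(r)$ for bounded $e\in\R^n$, and $|\p_td_p|\le Cr$. Moreover $\{u_k>0\}=\{x_n>\ell(x',t)\}$, with $\ell(0)=0$ and $|\p_t\ell|\le Cr$, and $d_k$ is comparable to $(x_n-\ell)^+$.

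\emph{Step 1: a boundary Harnack principle.}
There is $\ep_0>0$ with the following property. Let $|e|\le C_0+1$, $\kappa\le C$ and $r\le c\kappa$. Suppose that, for every $p$, we have $\p_eu_p\ge0$ in $Q_1$ and $\p_eu_p\ge\kappa$ in $Q_1\cap\{d_p\ge\ep_0\}$. Then
\begin{equation}\label{BH}
\p_eu_p\ge c\kappa\,\p_nu_p\quad\text{in }Q_{1/2}.
\end{equation}
Indeed, take $\delta=c\kappa$ and $\xi=e-\delta e_n$. Then $\p_\xi u_p-\delta u_p\ge\p_eu_p-C\delta d_p\ge-C\delta\ep_0$ in $Q_1$. So Lemma~\ref{lem:mono} applies once $\ep_0$ is small.

\emph{Step 2: the obstacle is absent.}
Suppose that $u_{k-1}=0$ in $Q_R$. For a unit vector $\tau\perp e_n$, let $m_-$ and $m_+$ be the infimum and supremum of $\rho_k\cdot\tau$ in $Q_R$. The two functions $\pm(m_\pm\p_nu_k-\p_\tau u_k)$ are nonnegative and satisfy $\A_kh=O(r)$ in $\{u_k>0\}$. Their sum is $(m_+-m_-)\p_nu_k$, so one of them is at least $c(m_+-m_-)$ at $(e_n,-5)$. The Harnack inequality and \eqref{BH} give
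\begin{equation}\label{holder}
\operatorname*{osc}_{Q_{1/2}}\rho_k\cdot\tau\le(1-c)\operatorname*{osc}_{Q_R}\rho_k\cdot\tau+Cr .
\end{equation}

\emph{Step 3: the obstacle is close.}
Suppose that $|\rho_k|\le M\le C_0$ and $|\rho_p|\le M/2$ for $p<k$ in $Q_R$. Suppose also that $u_{k-1}(z_1)>0$ at some $z_1\in Q_{Cr}$, and that $r/M^2$ is sufficiently small. We claim that
\begin{equation}\label{gain}
|\rho_k|\le M-cM^2\quad\text{in }Q_{1/2}.
\end{equation}
Fix a unit vector $\tau\perp e_n$, and put $e=Me_n-\tau$ and $h=\p_eu_k\ge0$. For $p<k$ we have $\p_eu_p\ge\frac M2\p_nu_p\ge cMd_p$. In particular,
\begin{equation}\label{contact}
h\ge cMd_k\quad\text{on }\{u_k=u_{k-1}\}.
\end{equation}

We first show that the obstacle forces $h\ge cM^2$ on a good part of a thin slab. Since $\p_ed_{k-1}\ge cM$ where $u_{k-1}>0$, we have $d_k(z_1+e)\ge d_{k-1}(z_1+e)\ge cM$. Also $d_k(0)=0$, and
\[
|\nabla'd_k|\le CM,\qquad|\p_nd_k|\le C,\qquad|\p_td_k|\le Cr .
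\]
So there is a fixed $\ep>0$ such that, for $|x'|\le\ep$, $|x_n|\le\ep M$ and $|t|\le9$,
\[
\int_0^1h(x+se,t)\,ds=u_k(x+e,t)-u_k(x,t)\ge cM^2 .
\]
Integrating in $(x,t)$, we see that the mean of $h$ over the slab
\[
\{|x'|\le2,\ |x_n|\le2M,\ -9<t<-8\}
\]
is at least $cM^2$. In this slab, $h\le CMd_k\le CM^2$. Hence $h\ge cM^2$, and consequently $d_k\ge cM$, on a subset $G$ that fills a fixed proportion of the slab.

Next we carry this bound to unit distance. Fix a small $c_2$ and then a much smaller $c_3$. By \eqref{contact}, the function $\bar h=\min\{h,c_3M^2\}$ satisfies $\A_k\bar h\le Cr$ in $\{d_k>c_2M\}$. Divide the slab into boxes of spatial side about $\ep M$ and duration about $(\ep M)^2$, decreasing $\ep$ if necessary. Group the boxes into columns in the direction $e_n$. A fixed proportion of the columns contain a box in which $G$ has a fixed density.

Since $d_k$ increases with $x_n$, an enlargement of such a box, together with the region above it, lies in $\{d_k>c_2M\}$. Apply the weak Harnack inequality at scale $M$. It gives $\bar h\ge cM^2$ on the section $\{x_n=5M\}$ of the prolonged column, shifted forward in time by twice the duration of a box. Summing over these columns, we get
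\begin{equation}\label{trace}
\int_{-9}^{-7}\int_{|x'|<3}\bar h(x',5M,t)\,dx'\,dt\ge cM^2.
\end{equation}

Since $\ell\le M|x'|+Cr$, the cylinder $\{|x'|<4,\ 5M<x_n<5M+4\}\times(-10,0)$ lies in $\{d_k>c_2M\}$. Its shape does not depend on $M$. For poles near $((5M+2)e_n,-5)$, its Poisson kernel is bounded below on the set of integration in \eqref{trace}, by Hopf's lemma for the adjoint operator. So $\bar h\ge cM^2-Cr\geq cM^2/2$ near that point.

One more chain of weak Harnack inequalities gives $h\ge cM^2$ in $Q_1\cap\{d_k\ge\ep_0\}$. Now \eqref{BH} yields $h\ge cM^2\p_nu_k$, that is, $\rho_k\cdot\tau\le M-cM^2$ in $Q_{1/2}$. This proves \eqref{gain}.

\emph{Step 4: iteration.}
We return to the original scale and use induction on $k$. Fix a small $r_0$. Let $r_*\in[0,r_0]$ be the largest radius such that $u_{k-1}=0$ in $Q_{r_*}(z)$. Iterating \eqref{holder}, we find $\alpha>0$ such that
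\[
\operatorname{diam}\Sigma_k(z,r)\le C(r/r_*)^\alpha\le Cr^{\alpha/2}\qquad\text{for }r\le r_*^2.
\]
This settles the case $r_*=r_0$, and in particular $k=1$.

Otherwise choose $\rho^*\in\bigcap_{r>r_*}\overline{\Sigma_{k-1}(z,r)}$. A shear of $x_n$ makes $\rho^*=0$, and changes radii and constants only by bounded factors. By the induction hypothesis, $|\rho_p|\le C/|\log r|$ in $Q_r(z)$ for $p<k$.

Take a large integer $j_0$, and for $j\ge j_0$ put $r_j=(2R)^{-j}$ and $M_j=C_0j_0/j$. Then $r_j/M_j^2$ is small, $|\rho_p|\le M_j/2$ in $Q_{Rr_j}(z)$ for $p<k$, and $M_j-cM_j^2\le M_{j+1}$. As long as $r_j^2\ge r_*$, the point $z_1$ of Step 3 exists. So \eqref{gain} gives, inductively, $|\rho_k|\le M_j$ in $Q_{Rr_j}(z)$. This proves the proposition for $r\ge\sqrt{r_*}$. For $r_*^2\le r\le\sqrt{r_*}$, use the estimate at radius $\sqrt{r_*}$ together with $|\log r|\le4|\log\sqrt{r_*}|$.
\end{proof}

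\begin{proof}[Proof of Theorem~\ref{thm:log}(i)]
By \eqref{M}, $\cS_{p0}=\{x_n\le\ell\}$ with $\ell$ Lipschitz. Let $z$ lie on the graph, and suppose that $|\rho_p-\rho^*|\le M$ in $Q_r(z)$. Then $u_p$ is nondecreasing along $\tau+(M-\rho^*\cdot\tau)e_n$ for every unit $\tau\perp e_n$. So $|\nabla'\ell+\rho^*|\le M$ a.e.\ in a cylinder of radius $cr$. Proposition~\ref{prop:slope}, applied to the chain ending at $p$, therefore gives log-regularity. Applied to the whole chain at $z_0$, it gives the common normal.
\end{proof}

For (ii) we must control the slopes of the differences $u_k-u_q$, which may be much smaller than $u_k$. We pass to the scale at which the boundaries separate, subtract a component that is smooth at that scale, and obtain a shorter chain.

Let $u^m$ be normalized solutions with the same $k,\lambda,N$. A sequence $\xi_m\in\R^{n+1}$, possibly unbounded, is \emph{negligible} if the derivatives of the data along $\xi_m$ tend to zero in $C^\infty$ and
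\[
|\p_{\xi_m}u^m_p|\le\ep_m\p_nu^m_p\quad\text{for all }p,\qquad\text{with }0<\ep_m\to0.
\]
When rescaling by $s\le1$, we replace a vector $(e,\tau)$ by $(e,\tau/s)$. This preserves the ratios $\p_\xi w/\p_nw$, and it preserves negligibility. We call $u^m$ \emph{flat} if the following hold:
\begin{itemize}
\item $u_k^m(0)\to0$;
\item the data converge in $C^\infty$ to constants, with $b_p=\beta_p=0$ and with distinct numbers $\gamma_p=g_p/a_p^{nn}$;
\item the constant sequences $e_1,\dots,e_{n-1}$ and $(0,1)$ are negligible.
\end{itemize}

\begin{lemma}\label{lem:base}
Let $u^m$ be flat, with $s_m=\sqrt{u_k^m(0)}>0$. Rescale at $0$ by $s_m$. Along a subsequence, the rescalings converge to a function $U(x_n)$ on $\R$, and each $W_p=U_p-U_{p-1}$ is convex and nondecreasing.

Let $j\geq1$ be the largest index with $W_j(0)>0$. Then $W_j'(0)>0$. If $j<k$, the rescaled functions $u_p^m-u_j^m$, $j\le p\le k$, form a flat sequence after a further rescaling by a fixed factor. Every negligible sequence remains negligible for this shorter chain.
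\end{lemma}
\begin{proof}
By flatness, the limit depends only on $x_n$. It satisfies $U_k(0)=1$ and $\min\{\gamma_p-U_p'',W_p\}=0$. By Lemma~\ref{lem:lin}, it vanishes for $x_n\le-C$.

We show by induction that $U_p''$ is nondecreasing and $W_p$ is convex. On a component $(y_0,y_1)$ of $\{W_p>0\}$, we have $W_p''=\gamma_p-U_{p-1}''$. So $W_p'$ is concave there, and $W_p'(y_0)=0$. If $y_1$ were finite, then $W_p'(y_1)=0$ would give $W_p'\ge0$, contradicting $W_p(y_1)=0$. Thus $y_1=\infty$. Since $W_p\geq0$, the nonincreasing function $W_p''$ cannot become negative. Both assertions follow. As $W_p$ vanishes far to the left, it is nondecreasing, and $W_j'(0)>0$.

On $(0,\infty)$ we have $U_j''=\gamma_j$. For $p>j$, the inequalities $U_p\ge U_j$ and $U_p''\le\gamma_p$ force $\gamma_p\ge\gamma_j$, and hence $\gamma_p>\gamma_j$.

In a fixed cylinder around $0$, the rescaled $u_j^m$ solves $\A_ju_j^m=g_j$, so it converges in $C^\infty$. Let $\xi_m$ be negligible. Then $\p_{\xi_m}u_j^m\to0$ uniformly. Differentiating the equation shows that this convergence also holds in $C^\infty$.

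The functions $\tilde u_p=u^m_p-u^m_j$ solve \eqref{red} for the chain $j\prec\dots\prec k$, with
\[
\tilde g_p=g_p-\A_pu^m_j\to a_p^{nn}(\gamma_p-\gamma_j)>0,\qquad\p_{\xi_m}\tilde g_p\to0\qquad\text{in }C^\infty .
\]
Rescale the cylinder to $Q_1$. The limits $\tilde U_p$ are nonnegative, convex and nondecreasing, and they vanish at $0$. So $\tilde U_p'\ge\tilde U_p$ on $(-1,1)$. For any fixed $A$ and large $m$, Lemma~\ref{lem:mono} therefore applies with $\delta=1$ and $\xi=e_n\pm A\xi_m$. It gives $A|\p_{\xi_m}\tilde u_p|\le\p_n\tilde u_p$ in $Q_{1/2}$. Thus $\xi_m$ remains negligible. Applying this to the constant sequences shows that the new chain is flat.
\end{proof}

\begin{proposition}\label{prop:diff}
Let $u^m$ be flat, $0\le q<k$, and $w^m=u^m_k-u^m_q$.
\begin{enumerate}
\item[(a)] Suppose that $w^m(0)>0$, that $\xi_m$ is negligible, and that the derivatives $\p_{\xi_m}u_p^m(0)$ exist. Then $\p_nw^m(0)>0$ for large $m$, and $\p_{\xi_m}w^m(0)/\p_nw^m(0)\to0$.
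\item[(b)] Suppose that $w^m(0)=0$ and $r_m\to0$. Then the oscillation of $\omega^m=\nabla'w^m/\p_nw^m$ over $Q_{r_m}\cap\{w^m>0\}$ is $O(1/|\log r_m|)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $k$, and may pass to subsequences.

(a) Apply Lemma~\ref{lem:base}. If $j>q$, then after rescaling $\liminf\p_nw^m(0)\ge W_j'(0)>0$, while $\p_{\xi_m}w^m(0)\to0$. If $j\le q$, then $w^m$ is a difference of two components of the shorter chain, and the induction hypothesis applies.

(b) By (a), applied at points tending to $0$, the quotient $\omega^m$ is well defined for large $m$. Let $s_m=\sqrt{u_k^m(0)}$.

Suppose first that $r_m<s_m^2$, and apply Lemma~\ref{lem:base}. Since $w^m(0)=0$, we have $j\le q$. For the shorter chain, the radius becomes $Cr_m/s_m\le C\sqrt{r_m}$. So the induction hypothesis gives the claim.

Now suppose that $r_m\ge s_m^2$, and put $\bar r_m=r_m^{1/4}$. By Lemma~\ref{lem:lin}, $u_k^m$ has a zero on the $x_n$-axis within $Cs_m$ of $0$. By Proposition~\ref{prop:slope}, all slopes $\rho_p$ in $Q_{2\bar r_m}$ lie within $M_m=C/|\log r_m|$ of a bounded vector $\rho_m^*$. If the claim fails, there are points $z_m\in Q_{r_m}\cap\{w^m>0\}$ and unit vectors $\tau_m\perp e_n$ such that
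\[
A_m=(\omega^m(z_m)-\rho_m^*)\cdot\tau_m\quad\text{satisfies}\quad A_m/M_m\to\infty.
\]
The rescalings at $z_m$ by $\bar r_m$ are flat. The sequence
\[
\xi_m=A_m^{-1}\big(\tau_m-(\rho^*_m\cdot\tau_m)e_n\big)
\]
is negligible for them, because $|\p_{\xi_m}u^m_p|\le(M_m/A_m)\p_nu^m_p$ and $\bar r_m|\xi_m|\to0$. But $\p_{\xi_m}w^m=\p_nw^m$ at $z_m$, which contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}(ii)]
We may assume that $p=k$, $z_0=0$ and $\nu=e_n$. Put $w=u_k-u_q$. Let $\bar r_m\to0$ and $z_m\in Q_{\bar r_m^2}$. By \eqref{M} and Proposition~\ref{prop:slope}, the rescalings at $z_m$ by $\bar r_m$ are flat. Any vectors $(0,\ep_m)$ in the original variables with $\ep_m\to0$ are negligible for them. Since $z_m\to0$ and $\ep_m\to0$ are arbitrary, Proposition~\ref{prop:diff}(a) gives
\begin{equation}\label{wmono}
\p_nw>0,\qquad|\p_tw|\le C\p_nw\ \text{ a.e.},\qquad\nabla'w/\p_nw\to0\ \text{ as }z\to0,
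\end{equation}
in $\{w>0\}$ near $0$. So $\cS_{kq}$ is a Lipschitz subgraph with normal $\nu$ at $0$.

Next take any zeros $z_m\to0$ of $w$ and any $r_m\to0$. Choose $\bar r_m$ as above with $\bar r_m^2\ge r_m$, so that $r_m/\bar r_m\le\sqrt{r_m}$. By Proposition~\ref{prop:diff}(b), the oscillation of $\nabla'w/\p_nw$ in $Q_{r_m}(z_m)$ is $O(1/|\log r_m|)$. As the sequences are arbitrary, the bound $C/|\log r|$ holds uniformly for zeros near $0$ and small $r$. Log-regularity follows as in (i).
\end{proof}

\section{Sharpness by examples}

In this section all the operators $\LL_p$ equal $\Delta$.

\begin{proposition}\label{prop:sharp}
In both parts of Theorem~\ref{thm:log}, already for three modes and constant data, the modulus $1/|\log r|$ cannot be improved, and $\ell$ need not be differentiable in $t$.
\end{proposition}
\begin{proof}
Take $k=2$, $g_1=1$, $g_2=2$ and $u_1=\frac12(x_n^+)^2$. Let $F(s)=s$ for $s\ge0$ and $F(s)=2s$ for $s<0$. Then $u_2=u_1+w$ completes a solution of \eqref{red} exactly when
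\begin{equation}\label{w}
\min\{\p_tw-\Delta w+F'(x_n),\ w\}=0 .
\end{equation}

For the first assertion let $n=2$, with coordinates $(x,y)$. We use a conformal map, as is customary for planar obstacle problems \cite{Sa}. On the upper half-plane, put
\[
Z(\zeta)=\mathrm i\zeta-\frac{\zeta\log\zeta}{2\pi}.
\]
Since $\operatorname{Im}Z'\ge1/2$, the map $Z$ has a Lipschitz inverse $\Psi$. For real $s$ we have $F(\operatorname{Im}Z(s))=s$. So the image of $Z$ is
\[
D=\Big\{x<-\frac{F(y)\log|F(y)|}{2\pi}\Big\}.
\]
The field $(-\operatorname{Im}\Psi,\ F(y)-\operatorname{Re}\Psi)$ is curl-free in $D$, has divergence $F'(y)$, and vanishes on $\p D$. Hence it is the gradient of a function $w$ that vanishes on $\p D$. Since $\p_xw<0$, we have $w>0$ in $D$. Extended by zero, $w$ is a stationary solution of \eqref{w}.

Near $0$ we have $\cS_{21}=\{y\le\ell(x)\}$ and $\cS_{20}=\{y\le\min(\ell(x),0)\}$. Here $\ell(0)=\ell'(0)=0$, and
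\[
\ell'(x)\sim\frac{\pi}{\big|\log|x|\big|}\qquad\text{as }x\uparrow0 .
\]
All hypotheses of Theorem~\ref{thm:log} hold at $0$.

A corner in time was exhibited in \cite{HJ}. We give one for which our hypotheses are easy to check. Let $n=1$, and solve \eqref{w} in $(-2,2)\times(0,\infty)$ with
\[
w(x,0)=\tfrac12((x-1)^+)^2,\qquad w(-2,t)=0,\qquad w(2,t)=\tfrac12+t .
\]
The initial function is a stationary solution, so $\p_tw\ge0$. Hence $w$ is convex in $x$. By nondegeneracy, $w(0,t)=0$ for small $t$. By comparison with the linear equation, $w(0,t)>0$ for large $t$. Let $t_0$ be the last zero of $w(0,\cdot)$. Then $\cS_{20}\supset\{x\le0,\ t\le t_0\}$, so Theorem~\ref{thm:log} applies at $(0,t_0)$. Thus $\cS_{21}=\{x\le\ell(t)\}$ nearby, with $\ell$ Lipschitz and $\ell(t_0)=0$.

The function $\theta=\p_tw$ is a positive solution of the heat equation in $\{w>0\}$. By \eqref{wmono}, it vanishes on $x=\ell(t)$. After flattening this curve, the $W^{2,1}_s$ estimates and Hopf's lemma show that $\p_x\theta(\ell(t),t)$ is continuous and positive. Differentiating $\p_xw=\int_{\ell(t)}^x(F'+\theta)$ in $t$ gives
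\[
\frac{d}{dt}F(\ell(t))=-\p_x\theta(\ell(t),t).
\]
Therefore $\ell'(t_0-)=2\ell'(t_0+)<0$. Both $\ell$ and $\min(\ell,0)$ have a corner at $t_0$.
\end{proof}

The planar example also explains why \eqref{dens} is imposed on the whole route. As $R\to\infty$, the solutions $R^{-2}w(Rx,Ry)$ tend to the half-plane solution $(y^-)^2$. Yet the normal to their free boundary turns by almost $\pi$ inside $B_1$. So flatness of $\cS_{21}$ alone gives no estimate. The unstable half-space solutions of \cite{SY1} are analogous.

\begin{proposition}
In Theorem~\ref{thm:lip}, the boundary can have a corner in $x$. If the destination is not unique, it need not be a graph.
\end{proposition}
\begin{proof}
Let $P=\{0,1,2,3\}$, with $1$ and $2$ incomparable and lying between $0$ and $3$. Take
\[
u_1=\tfrac12(x^+)^2,\qquad u_2=\tfrac12(y^+)^2,\qquad u_3=u_1+u_2 .
\]
These solve \eqref{red} with $g_1=g_2=1$ and $g_3=2$, and $\cS_{30}$ is a quadrant.

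For the second assertion, take three modes, all costs equal to $1$, $f_0=f_1=0$ and $f_2=-10$. Near the origin, \eqref{VI} is solved by
\[
v_0=0,\qquad v_1=3(x^2-y^2),\qquad v_2=\big((2|x|-|y|)^+\big)^2-\big((|x|-2|y|)^+\big)^2-1 .
\]
Here $\cS_{20}=\{|y|\ge2|x|\}$ is a double cone. Such cones were found for the double obstacle problem in \cite{Al2}.
\end{proof}

\section{Optimal trading strategies with many positions and signals}

Let $I$ be a finite interval of integers containing $0$, and let $K_{ij}=K|i-j|$ with $K>0$. On $\Omega=\R^n\times(0,T)$, all positions share the operator $\LL=a:D^2+b(x)\cdot\nabla+\beta$. We assume the following.
\begin{itemize}
\item The matrix $a$ is constant and positive definite, with nonnegative entries, and $\beta\le0$ is constant.
\item The drift $b$ is smooth and Lipschitz, and the off-diagonal entries of $Db$ are nonnegative.
\item The rewards $f_i(x)$ are smooth with polynomial growth, and all first partial derivatives of $f_{i+1}-f_i$ are positive.
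\end{itemize}
No concavity in $i$ is required. Let $v_i$ be the value functions defined in the Appendix, where we check that
\begin{equation}\label{super}
v_{i+1}-v_i\ \text{ is nondecreasing in each coordinate of }x.
\end{equation}
Our third main result has no exceptional points.

\begin{theorem}\label{thm:trade}
In this model, every switching region $\cS_{ij}$, $i\ne j$, is log-regular at every point of its boundary in $\Omega$.
\end{theorem}
\begin{proof}
By the symmetry $(x,i)\mapsto(-x,-i)$, we may assume that $j<i$. Let $z_0\in\p\cS_{ij}$, $e=(1,\dots,1)$ and $\A=\LL-\p_t$.

\emph{Step 1: the route is unique.}
The costs are additive, so a switch is optimal exactly when all its unit steps are. Thus $P$ is an interval, and each endpoint other than $i$ is a destination. Suppose that there are two destinations $j_-<i<j_+$. Then $w=v_{j_+}-v_{j_-}$ is smooth near $z_0$, and $\nabla w(z_0)=0$ by Lemma~\ref{lem:C11}. By \eqref{super}, $\p_ew$ attains its minimum value $0$ at $z_0$. But there
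\[
-\A\,\p_ew=\p_e(f_{j_+}-f_{j_-})>0,
\]
which is impossible. So $P=\{j_-,\dots,i\}$ is a chain, and we relabel it $0,\dots,k$. For $q<p$, the difference $u_p-u_q$ is nondecreasing in each coordinate. All first partial derivatives in $x$ of $g_p-g_q$ are negative, where $g_0=0$.

\emph{Step 2: the density is positive.}
Let $\xi=(Ae,\pm1)$ with $A>0$. Since $\nabla u_p(z_0)=0$, in a small fixed cylinder we have
\[
\p_\xi u_p\ge-C,\qquad E_p(\xi)=A(\p_eg_p-\p_eb\cdot\nabla u_p)\le-cA .
\]
For large $A$, Lemma~\ref{lem:mono} with $\delta=0$ gives $|\p_tu_p|\le A\p_eu_p$ near $z_0$. So $\cS_{k0}$ contains, near $z_0$, a space-time cone with vertex $z_0$ and axis $-e$. This proves \eqref{dens}.

\emph{Step 3: nondegeneracy.}
Translate $z_0$ to $0$. Discard every mode $q$ for which $u_q\equiv u_{q-1}$ near $0$. The remaining functions still solve \eqref{red}, and every boundary through $0$ is retained. By Theorem~\ref{thm:log}, it suffices to prove that
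\[
0=g_0(0)<g_1(0)<\dots<g_k(0).
\]
Suppose that this holds up to the index $q\geq0$, but $g_{q+1}(0)\le g_q(0)$. The vector $\eta=\nabla(g_q-g_{q+1})(0)$ has positive entries. If $q\ge1$, apply Theorem~\ref{thm:log} to the chain ending at $q$. It shows that $\cC_q$ has an inner normal $\nu$ at $0$, whose entries are nonnegative by monotonicity. If $q=0$, then $\cC_0$ is a neighborhood of $0$, and we put $\nu=\eta$. In both cases $a\nu\cdot\eta>0$.

For every $\ep>0$, the open set $G=\cC_q\cap\{g_{q+1}<g_q\}$ contains the points near $0$ with
\[
\nu\cdot x>\ep|x|+C|t|,\qquad\eta\cdot x>\ep|x|.
\]
In $G$, the function $w=u_{q+1}-u_q\ge0$ satisfies $\A w<0$. So it is positive there. Consider
\[
\psi(y)=|y|^{-\ep}(\nu\cdot y-2\ep|y|)(\eta\cdot y-2\ep|y|)
\]
on the cone $Y$ where both brackets are positive. Since $a\nu\cdot\eta>0$, for small $\ep$ we have $a:D^2\psi\ge c|y|^{-\ep}$ and $e\in Y$.

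Put $y=x+Ate$, with $A$ large, and take $r$ small. In the region $\{y\in Y,\ |y|<r,\ -r<t\le0\}$ we have $\A\psi\ge0$. The closure of this region lies in $G\cup\{0\}$. So $w\ge c\psi$ on its parabolic boundary for some $c>0$, and hence inside. This gives $w(se,0)\ge cs^{2-\ep}$ for small $s>0$. But $w(x,0)\le C|x|^2$ by Lemma~\ref{lem:C11}, a contradiction.
\end{proof}

In financial terms, the optimal strategy is a threshold rule. A trader holding $i$ shares sells at least $i-j$ of them when the signals are below the surface $\p\cS_{ij}$, $j<i$, and buys in the symmetric way. Theorem~\ref{thm:trade} says that these surfaces have continuous normals and move at locally bounded speed. This remains true where a sale of one share merges into a sale of several.

\section*{Appendix}
\subsection*{Financial background}

In a switching problem, the state follows a diffusion whose discounted generator is $\LL_i$ while mode $i$ is in use. The controller earns $f_i$ per unit time and pays $K_{ij}$ to move from $i$ to $j$. With $t$ denoting the remaining time, dynamic programming leads to \eqref{VI}.

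In the model of Section 5, the state is a vector of nonnegatively correlated signals,
\[
dX_s=b(X_s)\,ds+\sqrt{2a}\,dW_s,\qquad X_0=x .
\]
A strategy $\alpha$ is an adapted, right-continuous, $I$-valued process with finitely many jumps. It starts from $\alpha_{0-}=i$ and ends at $\alpha_t=0$. Its reward is
\[
J(x,\alpha)=\mathbb E\Big[\int_0^te^{\beta s}f_{\alpha_s}(X_s)\,ds-K\sum_{0\le s\le t}e^{\beta s}|\alpha_s-\alpha_{s-}|\Big].
\]
A typical choice is $f_i(x)=i\mu(x)-h_i$, where $\mu$ is the expected gain per share and the $h_i$ are arbitrary holding costs. The value functions $v_i(x,t)=\sup_\alpha J(x,\alpha)$ form a continuous viscosity solution of \eqref{VI}; see \cite{DHP,HM}.

Property \eqref{super} follows from Topkis's lattice argument \cite{To}. Let $x\le\bar x$ componentwise. By the assumption on $Db$, the signals started from these points stay ordered. Let $\alpha$ start from $i$ and $\alpha'$ from $i+1$. The rewards have increasing differences, and the function $(i,j)\mapsto|i-j|$ is submodular. Therefore
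\[
J(\bar x,\alpha\vee\alpha')+J(x,\alpha\wedge\alpha')\ge J(\bar x,\alpha)+J(x,\alpha').
\]
Taking suprema gives $v_{i+1}(\bar x,t)+v_i(x,t)\ge v_i(\bar x,t)+v_{i+1}(x,t)$, which is \eqref{super}.

\end{document}
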